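\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Four-dimensional systems with contact Lax pairs:\\ commuting hierarchies and nonlocal symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Morozov--Sergyeyev theorem on commuting nonlocal symmetries of the Mart\'{\i}nez Alonso--Shabat equation to a class of systems with nonlinear Lax pairs. For Sergyeyev's four-dimensional systems with polynomial and rational contact Lax pairs this yields an explicit infinite commuting hierarchy inside a Lie algebra of contact vector fields.

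We also prove that, apart from the case of two polynomials of equal degree, this algebra and the lifts of some first-order local symmetries give all nonlocal symmetries in our covering, with no restriction on their order or form.
\end{abstract}

\section{Introduction}

Consider the four-dimensional dispersionless systems
\begin{equation}\label{E}
f_t-g_y+\{f,g\}=0,\qquad \{f,g\}=f_pg_x-g_pf_x+f^*g_z-g^*f_z,
\end{equation}
introduced by Sergyeyev \cite{S}. Here $h^*=h-ph_p$, equation (\ref{E}) holds identically in $p$, and either
\begin{equation}\label{pol}
f=p^{m+1}+\sum_{i=0}^m v_ip^i,\qquad g=p^{n+1}+\frac nm\,v_mp^n+\sum_{j=0}^{n-1}w_jp^j,
\end{equation}
or
\begin{equation}\label{rat}
f=\sum_{i=1}^m\frac{a_i}{p-v_i},\qquad g=\sum_{j=1}^n\frac{b_j}{p-w_j},
\end{equation}
with distinct poles and nonzero residues. The integers $m,n\ge1$ are arbitrary, and the coefficients form the vector $\bu$ of $N=m+n+1$, respectively $N=2(m+n)$, unknown functions of $x,y,z,t$. System (\ref{E}) is the compatibility condition for the contact Lax pair
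\begin{equation}\label{lax}
\psi_y=\psi_z\,f(\psi_x/\psi_z),\qquad \psi_t=\psi_z\,g(\psi_x/\psi_z).
\end{equation}
Our goal is to find the nonlocal symmetries of (\ref{E}) in a covering derived from (\ref{lax}).

We use the language of \cite{KV}. A {\em covering} adds to a system $\cE$ new dependent variables, the {\em pseudopotentials}, whose equations are compatible on $\cE$. Functions on the covering are smooth and depend on finitely many jet coordinates; those free of pseudopotentials are {\em local}. A {\em shadow} is a solution of the linearization of $\cE$ in functions on the covering. A {\em nonlocal symmetry} is an evolutionary symmetry of the whole enlarged system. Nonlocal symmetries form a Lie algebra, whereas a shadow need not come from any of them.

Morozov and Sergyeyev \cite{MS} found an infinite commuting hierarchy of nonlocal symmetries for the Mart\'{\i}nez Alonso--Shabat equation
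\begin{equation}\label{MASh}
u_{ty}=u_zu_{xy}-u_yu_{xz}
\end{equation}
and asked for similar results for other multidimensional systems, in particular for those of \cite{S}. Krasil'shchik and Voj\v{c}\'ak \cite{KVo} later embedded this hierarchy into a much larger Lie algebra, and related equations were treated in \cite{B,BKMV}. All these works concern linear isospectral Lax pairs. For (\ref{E}), whose linear Lax pair is nonisospectral, commuting flows were anticipated in \cite[Section~3]{S}. The closest result we know is that of B\l aszak and Sergyeyev \cite{BS}. In their hierarchies each flow brings its own unknown functions, and commutativity follows from zero-curvature equations, involving the higher times, that are imposed on those functions. Here we construct symmetries of one fixed covering over (\ref{E}).

The results are as follows. In Section~\ref{gen} we construct nonlocal symmetries for Lax pairs of Hamilton--Jacobi type in any dimension (Theorem~\ref{T1}); the theorem of \cite{MS} is a special case. In Section~\ref{con} we apply this to the covering formed by the Taylor coefficients of a one-parameter family $\psi(\lambda)$ of solutions of (\ref{lax}). For all $m,n$ we obtain a Lie algebra $\fk$ of symmetries $Q_H$, labelled by Laurent series $H(\lambda,\psi,\psi_\lambda)$, in which $H=\lambda^{-i}$ gives a commuting hierarchy (Theorem~\ref{T2}). This answers the question of \cite{MS} for both families (\ref{pol}) and (\ref{rat}).

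We then show that nothing has been missed, assuming $m\neq n$ in (\ref{pol}). Every shadow is that of some $Q_H$ plus a local symmetry (Theorem~\ref{T3}). The algebra of all nonlocal symmetries is $\fk\oplus\fl$, where $\fl$ consists of lifts of first-order local symmetries (Theorem~\ref{T4}).

The construction adapts known ideas. Splitting a Lie algebra is the basis of the $R$-matrix method, cf.\ \cite{BS}. Symmetries involving $\psi_\lambda$ are analogues of the additional symmetries of Orlov and Schulman \cite{OS} and of their dispersionless versions \cite{TT,MMM}. Hamiltonians with a moving pole come from the Whitham hierarchy \cite{K}. The completeness proofs use the link between Lax pairs and characteristic varieties, cf.\ \cite{CK}, and a Cauchy kernel familiar from hydrodynamic reductions \cite{GT}.

All considerations are local: we work on a small coordinate box, where finitely many coordinates are confined to intervals.

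\section{Nonlocal symmetries from Lax pairs of Hamilton--Jacobi type}\label{gen}

\subsection{The general construction}

Let the independent variables be $y^1,y^2,x^1,\dots,x^q$. Write $D_a$, $a=1,2$, for the total derivatives in $y^a$, and $\nabla$ for the total gradient in the $x^j$. Let $F_a(\lambda,\xi,\bu)$ be rational in $\lambda$ and $\xi=(\xi_1,\dots,\xi_q)$ and homogeneous of degree one in $\xi$. Put
\[
\{B,C\}=B_\xi\cdot\nabla C-C_\xi\cdot\nabla B,\qquad L_aB=D_aB-\{F_a,B\},
\]
where total derivatives are taken at fixed $\lambda,\xi$. Let $\cE$ be the system $D_2F_1-D_1F_2+\{F_1,F_2\}=0$, imposed identically in $\lambda,\xi$. By the Jacobi identity $[L_1,L_2]=0$ on $\cE$. The linearization of $\cE$ is
\begin{equation}\label{lin}
L_2(\varphi\cdot\partial_{\bu}F_1)=L_1(\varphi\cdot\partial_{\bu}F_2).
\end{equation}

The equations
\begin{equation}\label{cov}
D_a\psi=F_a(\lambda,\nabla\psi,\bu),\qquad \psi=\sum_{k\ge0}\psi_k\lambda^k,
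\end{equation}
define a covering over $\cE$ wherever the denominators of $F_a$ are nonzero at $\lambda=0$, $\xi=\nabla\psi_0$. Its fibre coordinates are the $\psi_k$ and their derivatives in the $x^j$. Let $\cA$ be its algebra of functions.

By a {\em Hamiltonian} we mean a rational function $B(\lambda,\xi)$ with coefficients in $\cA$, homogeneous of degree one in $\xi$, whose denominator becomes invertible in $\cA((\lambda))$ when $\xi=\nabla\psi$. A hat denotes this substitution. Put $Z_a=D_a-\widehat{\partial_\xi F_a}\cdot\nabla$. A nonlocal symmetry $Q$ is given by $\varphi=Q\bu\in\cA^N$ and $Q\psi\in\cA[[\lambda]]$ satisfying (\ref{lin}) and
\begin{equation}\label{linpsi}
Z_a(Q\psi)=\varphi\cdot\widehat{\partial_{\bu}F_a}.
\end{equation}
When $Z_a\widehat B$ is expanded by the chain rule, the second derivatives of $\psi$ cancel, and
\begin{equation}\label{key}
Z_a\widehat B=\widehat{L_aB}.
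\end{equation}

Let $\cA_+$ be either $\cA[[\lambda]]$ or $\lambda\cA[[\lambda]]$. Suppose that a vector space $\cL$ of Hamiltonians has the following properties.
\begin{enumerate}
\item[(i)] $\cL$ is closed under the bracket and under the action of vector fields on the coefficients.
\item[(ii)] The map $B\mapsto\widehat B$ is an isomorphism of $\cL$ onto a complement of $\cA_+$ in $\cA((\lambda))$.
\item[(iii)] The map $\varphi\mapsto(\varphi\cdot\widehat{\partial_{\bu}F_a})_{a=1,2}$ embeds $\cA^N$ into $\cA_+^2$. For each $B\in\cL$ there is a $\varphi\in\cA^N$ with $L_aB+\varphi\cdot\partial_{\bu}F_a\in\cL$ for $a=1,2$.
\end{enumerate}

Let $\fk$ be the space of formal Laurent series $H(\lambda,S,M)$ in $\lambda$ whose coefficients are smooth functions of $(S,M)$ on the range of $(\psi_0,\psi_1)$. Dependence on $M$ is allowed only if the $F_a$ and the elements of $\cL$ do not involve $\lambda$. This is a Lie algebra under the contact bracket
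\begin{equation}\label{br}
[H,K]=HK_S-KH_S+K_M(H_\lambda+MH_S)-H_M(K_\lambda+MK_S).
\end{equation}
Let $\fk_+$ be the subalgebra of power series, and put $\widehat H=H(\lambda,\psi,\psi_\lambda)\in\cA((\lambda))$. Euler's identity gives $Z_a\psi=0$. If $F_a$ does not involve $\lambda$, differentiating (\ref{cov}) gives $Z_a\psi_\lambda=0$. Hence $Z_a\widehat H=0$.

By (ii) there is a unique $B_H\in\cL$ with $\widehat H-\widehat B_H\in\cA_+$. Take $\varphi$ for $B_H$ from (iii), and set
\begin{equation}\label{QH}
Q_H\bu=\varphi,\qquad Q_H\psi=\widehat H-\widehat B_H.
\end{equation}
By (\ref{key}), the element $C_a=L_aB_H+\varphi\cdot\partial_{\bu}F_a$ of $\cL$ satisfies
\[
\widehat C_a=\varphi\cdot\widehat{\partial_{\bu}F_a}-Z_a(Q_H\psi)\in\cA_+.
\]
So $C_a=0$ by (ii). This proves (\ref{linpsi}) and shows that
\begin{equation}\label{QF}
Q_HF_a=-L_aB_H.
\end{equation}
In particular $\varphi$ is unique, and (\ref{lin}) follows from $[L_1,L_2]=0$. Thus $Q_H$ is a nonlocal symmetry.

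To find the commutators, put $B=B_H$ and $C=B_K$. Homogeneity gives $\widehat{C_\xi}\cdot\nabla\widehat H=\widehat{H_S}\,\widehat C+\widehat{H_M}\,\partial_\lambda\widehat C$, so
\[
Q_HQ_K\psi=(\widehat{K_S}+\widehat{K_M}\partial_\lambda)(\widehat H-\widehat B)
-(\widehat{H_S}+\widehat{H_M}\partial_\lambda)\widehat C-\widehat{Q_HC}+\widehat{C_\xi}\cdot\nabla\widehat B.
\]
Antisymmetrizing, we get
\[
[Q_H,Q_K]\psi=\widehat{[H,K]}-\widehat E,\qquad E=Q_HC-Q_KB+\{B,C\}.
\]
The left-hand side lies in $\cA_+$, and $E\in\cL$ by (i). Hence $E=B_{[H,K]}$, and the symmetries $[Q_H,Q_K]$ and $Q_{[H,K]}$ agree on $\psi$. By (\ref{linpsi}) and (iii) they also agree on $\bu$. We have proved the following.

\begin{thm}\label{T1}
Under conditions (i)--(iii), formulas (\ref{QH}) define nonlocal symmetries of $\cE$ in the covering (\ref{cov}), and $[Q_H,Q_K]=Q_{[H,K]}$ for all $H,K\in\fk$. In particular, the symmetries $Q_H$ with $H=H(\lambda)$ commute.
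\end{thm}

\subsection{The Mart\'{\i}nez Alonso--Shabat equation}

Take $(y^1,y^2)=(y,z)$, $(x^1,x^2)=(x,t)$, $\psi_{0,x}\ne0$, and
\[
F_1=\lambda u^1\xi_x,\quad F_2=\lambda(u^2\xi_x-\xi_t),\quad \cL=\cA[\lambda^{-1}]\,\xi_x,\quad \cA_+=\lambda\cA[[\lambda]].
\]
Conditions (i) and (ii) are immediate, and (iii) holds since $L_a\cL\subset\cL+\cA\lambda\xi_x$. We have $\psi_{0,y}=\psi_{0,z}=Q_H\psi_0=0$, so $\psi_0$ may be frozen to a given function of $x,t$. Then $u=(\psi_1+z\psi_{0,t})/\psi_{0,x}$ satisfies $u_y=u^1$, $u_z=u^2$, and $\cE$ becomes (\ref{MASh}). The series $\rho=1/\psi_x=\sum\rho_k\lambda^k$ obeys
\[
\rho_y=\lambda(u_y\rho_x-u_{xy}\rho),\qquad \rho_z=\lambda(u_z\rho_x-\rho_t-u_{xz}\rho),
\]
which is the covering of \cite{MS}. For $H=\lambda^{1-i}$ we have $B_H=b\,\xi_x$ with $b=\sum_{k<i}\rho_k\lambda^{k+1-i}$. Hence $Q_H\rho=\rho b_x-b\rho_x$, and
\[
Q_Hu=\rho_i,\qquad Q_H\rho_j=\sum_{k=0}^{i-1}\bigl(\rho_{i+j-k-1}\,\rho_{k,x}-\rho_k\,\rho_{i+j-k-1,x}\bigr).
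\]
This is the hierarchy of \cite[Theorem~1]{MS}. The identities asserted there are polynomial in $\rho_0$ and its derivatives, so our restriction $\rho_0\ne0$ loses nothing.

\section{Commuting hierarchies for the systems with contact Lax pairs}\label{con}

From now on $\cE$ is (\ref{E}) with (\ref{pol}) or (\ref{rat}). Thus $(y^1,y^2)=(y,t)$, $(x^1,x^2)=(x,z)$, and $F_a=\xi_zf_a(\xi_x/\xi_z)$ with $f_1=f$, $f_2=g$. We identify a function $h(p)$ with $\xi_zh(\xi_x/\xi_z)$. The bracket then becomes that of (\ref{E}), and
\begin{gather}
\widehat h=\psi_z\,h(P),\qquad P=\psi_x/\psi_z=P_0+P_1\lambda+\cdots,\notag\\
L_ah=X_a(p,D)h+(f_{a,x}-pf_{a,z})h_p+f_{a,z}h,\qquad Z_a=X_a(P,D),\label{L}\\
X_1(p,\xi)=\xi_y-f_p\xi_x-f^*\xi_z,\qquad X_2(p,\xi)=\xi_t-g_p\xi_x-g^*\xi_z.\notag
\end{gather}
We assume that $\psi_{0,z}\ne0$, that $P_1\neq0$, and that $P_0$ is not a pole of $f$ or $g$. We use $P_0$ as a coordinate in place of $\psi_{0,x}$.

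The map $\varphi\mapsto(A_1,A_2)=(\varphi\cdot\partial_{\bu}f,\varphi\cdot\partial_{\bu}g)$ identifies the variations of $\bu$ with the following space~$T$.
\begin{itemize}
\item For (\ref{pol}), $A_1=mc\,p^m+\cdots$ and $A_2=nc\,p^n+\cdots$ are polynomials with a common $c$ and arbitrary lower terms.
\item For (\ref{rat}), $A_1$ and $A_2$ vanish at infinity, and their only poles, at most double, are the $v_i$ and the $w_j$ respectively.
\end{itemize}
Let $R_s$ be the span of $(p-s)^{-k}$, $k\ge1$, and let $W_s=T\oplus R_s^2$. So $W_s$ consists of the pairs that behave like elements of $T$ except for an arbitrary pole at $s$. We write $R$ and $W$ when $s=P_0$ and the coefficients lie in $\cA$.

Take $\cL=R$ and $\cA_+=\cA[[\lambda]]$. Condition (i) is clear. Condition (ii) and the injectivity in (iii) follow from $P_1\ne0$. The rest of (iii) says that $(L_1h,L_2h)\in W$ for $h\in R$. For (\ref{rat}) this is visible from (\ref{L}). For (\ref{pol}), if $h=h_1/p+\cdots$ at infinity, then $L_1h=m\,h_{1,z}p^m+\cdots$ and $L_2h=n\,h_{1,z}p^n+\cdots$, as required. So Theorem~\ref{T1} applies, and Cauchy's formula for the principal part gives
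\begin{equation}\label{res}
B_H(p)=\operatorname*{Res}_{\lambda=0}\frac{H(\lambda,\psi,\psi_\lambda)\,P_\lambda}{\psi_z\,(p-P)},\qquad
Q_Hf_a=-L_aB_H,\qquad Q_H\psi=\widehat H-\psi_zB_H(P).
\end{equation}

It remains to see that these symmetries are really nonlocal. Let $d$ be the exterior differential along the fibres of the covering, taken at fixed $p$. It commutes with $L_a$. Since $dP_0$ vanishes nowhere,
\begin{equation}\label{pole}
\mbox{if $h\in R$ has a pole of order $k\ge1$, then $dh$ has a pole of order $k+1$.}
\end{equation}
The fibrewise 1-forms have the basis $D_x^iD_z^j\,d\psi_k$, which we order lexicographically by $(k,i+j)$. Put
\[
Y_a(p,s)=\bigl(f_{a,p}(s)-f_{a,p}(p)\bigr)\xi_x+\bigl(f_a^*(s)-f_a^*(p)\bigr)\xi_z.
\]
This is the restriction of $X_a(p,\xi)$ to the plane $X_1(s,\xi)=X_2(s,\xi)=0$. From (\ref{cov}) we have $Z_a\,d\psi=0$. Therefore, for a homogeneous polynomial $h(\xi_x,\xi_z)$ with coefficients in $R$,
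\begin{equation}\label{lead}
L_a\bigl(h(\nabla)\,d\psi_k\bigr)=\bigl(Y_a(p,P_0)\,h\bigr)(\nabla)\,d\psi_k+\mbox{lower terms}.
\end{equation}
The same holds for tensor products of two 1-forms, ordered by $k+k'$ and then by the total number of derivatives; there $Y_a$ is evaluated at $\xi+\xi'$. Since $Y_1(p,P_0)\not\equiv0$ at every point,
\begin{equation}\label{inj}
\mbox{$L_1$ is injective on fibrewise 1-forms and 2-forms with coefficients in $R$.}
\end{equation}
If $Q_H\bu$ is local, then $L_1dB_H=0$ by (\ref{QF}). Hence $B_H=0$ by (\ref{inj}) and (\ref{pole}), that is, $H\in\fk_+$. For such $H$ we have $Q_H\bu=0$ and $Q_H\psi=\widehat H$. This establishes the next result.

\begin{thm}\label{T2}
For (\ref{pol}) and (\ref{rat}) with any $m,n\ge1$, formulas (\ref{res}) embed $\fk$ into the Lie algebra of nonlocal symmetries of (\ref{E}) in the covering (\ref{cov}). The shadow $Q_H\bu$ is local only if $H\in\fk_+$. In particular, the symmetries $Q_i=Q_{\lambda^{-i}}$, $i\ge1$, commute, and their shadows are linearly independent modulo local symmetries.
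\end{thm}

For example, let $f=p^2+v_1p+v_0$ and $g=p^3+2v_1p^2+w_1p+w_0$. If $h_j$ is the coefficient of $\lambda^{i-1}$ in $P^{j-1}P_\lambda/\psi_z$, then
\begin{align*}
Q_iv_1&=-h_{1,z},\qquad Q_iv_0=2h_{1,x}-h_{2,z}-2h_1v_{1,z},\\
Q_iw_1&=3h_{1,x}-2h_{2,z}-2v_1h_{1,z}-4h_1v_{1,z},\\
Q_iw_0&=3h_{2,x}+4v_1h_{1,x}+2h_1v_{1,x}-2h_{3,z}-2v_1h_{2,z}-2h_1w_{1,z}-6h_2v_{1,z}.
\end{align*}

\section{Shadows for the systems with contact Lax pairs}\label{sha}

In the rest of the paper we assume that $m\ne n$ in the case (\ref{pol}). We write $Z_a^0=X_a(P_0,D)$.

\subsection{The symbol of the covering}

We first embed the symbol module of the covering into an integral domain.

System (\ref{E}) reads $X_2(p,D)f-X_1(p,D)g=0$, so its symbol is
\[
\sigma(\xi)\colon T\to V,\qquad (A_1,A_2)\mapsto X_2A_1-X_1A_2.
\]
For (\ref{pol}), $V$ is the space of polynomials of degree at most $m+n$. For (\ref{rat}), it is spanned by $(p-v_i)^{-k}$ and $(p-w_j)^{-k}$, $k=1,2$. In both cases $\dim V=N$.

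We claim that
\begin{equation}\label{nondeg}
\mbox{for every complex $(\xi_x,\xi_z)\ne0$, the map $\sigma(\xi)$ is invertible for generic $\xi_y,\xi_t$.}
\end{equation}
Choose $\xi_y,\xi_t$ so that $X_1$ and $X_2$ have no common zero in $p$. In the case (\ref{rat}) require also that $X_1\neq0$ at the $w_j$ and at infinity, and that $X_2\ne0$ at the $v_i$. For $(A_1,A_2)\in\ker\sigma$, the function $h=A_1/X_1=A_2/X_2$ then has no finite poles. It vanishes at infinity, and hence identically, unless we are in the case (\ref{pol}) with $\xi_z=0$. In that case $h$ is constant, and the definition of $T$ gives $n(m+1)h=m(n+1)h$. So again $h=0$, which proves (\ref{nondeg}). In particular, (\ref{E}) becomes an evolution system after a linear change of the independent variables.

Let $\delta$ be the Cartan (vertical) differential on the covering; it commutes with total derivatives. Filter the Cartan 1-forms by giving $D^\alpha\delta\psi_k$ the weight $|\alpha|$ and $D^\alpha\delta\bu$ the weight $|\alpha|+1$. Let $G$ be the associated graded space at a point, with classes denoted by square brackets. Total derivatives make $G$ a module over $\RR[\xi_x,\xi_y,\xi_z,\xi_t]$. It is generated by $[\delta\bu]$ and the coefficients $e_k$ of $e=[\delta\psi]$, with the defining relations
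\begin{equation}\label{rel}
\sigma(\xi)[\delta\bu]=0,\qquad X_a(P,\xi)\,e=\psi_z\,(\partial_{\bu}f_a)(P)\cdot[\delta\bu].
\end{equation}
Thus $G=G_{\rm loc}\oplus\bigoplus_k\RR[\xi_x,\xi_z]\,e_k$, where $G_{\rm loc}$ is generated by $[\delta\bu]$.

Let $s$ be a new variable, and let $\xi_y,\xi_t$ act on $\RR(s)[\xi_x,\xi_z]$ according to $X_1(s,\xi)=X_2(s,\xi)=0$. The pair $\bk(s,\xi)=(Y_1(p,s),Y_2(p,s))/(p-s)$ lies in $T$, so it is a variation of $\bu$. The formulas
\[
\eps[\delta\bu]=\bk(s,\xi),\qquad \eps(e)=\frac{\psi_z}{P-s}
\]
respect (\ref{rel}). They therefore define a homomorphism of graded modules $\eps\colon G\to\RR(s)[\xi_x,\xi_z]$. At $s=P_0$ the elements of $\eps(G_{\rm loc})$ are regular, while $\eps(e_k)$ has a pole of order exactly $k+1$, because $P_1\neq0$. Hence $\ker\eps\subset G_{\rm loc}$.

An element of $\ker\eps$ is thus $\mu(\xi)[\delta\bu]$, where the polynomial row vector $\mu(\xi)$ annihilates $(X_1,X_2)/(p-s)$ whenever $s$ is a common complex zero of $X_1$ and $X_2$. This element vanishes if $\nu=\mu\sigma^{-1}$ is polynomial, which we now prove.

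Put $l=m+1$ for (\ref{pol}) and $l=2m$ for (\ref{rat}). For generic $\xi_x,\xi_y,\xi_z$ the function $X_1$ has $l$ distinct zeros $s_j$, none of them a pole of $g$. Write $X_2(s_j,\xi)=\xi_t-\tau_j$. At $\xi_t=\tau$ the vectors $(X_1,X_2)/(p-s_j)$ with $\tau_j=\tau$ are linearly independent, and both $\sigma$ and $\mu$ annihilate them. So $\prod_j(\xi_t-\tau_j)$ divides $\det\sigma$, as well as each determinant obtained by replacing a row of $\sigma$ with $\mu$. The coefficient of $\xi_t$ in $\sigma$ has rank $l$, so $\det\sigma$ has degree at most $l$ in $\xi_t$. By Cramer's rule, $\nu$ is polynomial in $\xi_t$.

In the same way $\nu$ is polynomial in $\xi_y$. Its reduced denominators are therefore factors of the homogeneous polynomial $\det\sigma$ that involve only $\xi_x,\xi_z$. By (\ref{nondeg}) they are constant. So $\eps$ is injective. Moreover, $\eps$ turns the action of $Z_1^0$ on $G$ into multiplication by $Y_1(P_0,s)\ne0$. This gives

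\begin{lem}\label{L1}
The map $\eps$ is injective at every point. If a nonzero Cartan form $\theta$ has weight exactly $r$, then $Z_1^0\theta$ is nonzero and has weight exactly $r+1$.
\end{lem}

\subsection{First integrals of the Lax pair}

Let $I\in\cA$ satisfy $Z_1^0I=Z_2^0I=0$. The functions $\psi_0,\psi_1$ have this property, and $\nabla\psi_0,\nabla\psi_1$ are independent since $P_1\ne0$. So there are $I_0,I_1\in\cA$ with $DI=I_0D\psi_0+I_1D\psi_1$ for all four total derivatives $D$. Applying $\delta$ to $Z_1^0I=0$ gives
\[
Z_1^0\,\delta I=I_x\,\delta\bigl(f_p(P_0)\bigr)+I_z\,\delta\bigl(f^*(P_0)\bigr),
\]
and likewise for $\psi_0$ and $\psi_1$. Hence $Z_1^0$ annihilates $\delta I-I_0\delta\psi_0-I_1\delta\psi_1$, and this form is zero by Lemma~\ref{L1}. The full differential of $I$ is then a combination of those of $\psi_0$ and $\psi_1$, so $I=I(\psi_0,\psi_1)$.

Now let $\Phi=I\lambda^k+\cdots\in\cA((\lambda))$ satisfy $Z_a\Phi=O(\lambda^{k+1})$. Then $Z_a^0I=0$. Subtracting $\lambda^kI(\psi,\psi_\lambda)$ removes the leading term of $\Phi$ and does not change $Z_a\Phi$. Iteration yields

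\begin{lem}\label{L2}
The common kernel of $Z_1^0,Z_2^0$ in $\cA$ consists of the functions of $\psi_0,\psi_1$. Let $\Phi\in\cA((\lambda))$. If both $Z_a\Phi$ vanish, then $\Phi=\widehat H$ for some $H\in\fk$. If both lie in $\cA[[\lambda]]$, then $\Phi-\widehat H\in\cA[[\lambda]]$ for some $H\in\fk$.
\end{lem}

\subsection{A division property}

By the order of a polynomial in $\xi_x,\xi_z$ at a point of the $p$-sphere we mean the least order of its coefficients. It is additive under products. Call $s$ {\em good} if it is not a pole of $f$ or $g$, and the only zero of $Y_1(p,s)$ on the sphere is a simple zero at $p=s$.

The map $p\mapsto(f_p,f^*)$ is birational onto its image, because the slope of the image curve is $-p$. So for each $\bu$ all but finitely many $s$ are good, and the other pairs $(\bu,s)$ lie in a proper algebraic subset. From now on our box is {\em generic}, in the sense that $P_0$ is good throughout it.

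Let $s$ be good, and let $(A_1,A_2)$ be a polynomial in $\xi_x,\xi_z$ with coefficients in $W_s$ such that $Y_2A_1=Y_1A_2$. The determinant of the linear forms $Y_1,Y_2$ is, up to sign, the Wronskian of the two functions $f_a(p)-f_a(s)-f_{a,p}(s)(p-s)$. It is nonzero because $1,p,f,g$ are linearly independent. Hence $A_a=Y_ah$ for some $h\in\RR(p)[\xi_x,\xi_z]$.

Compare orders in $A_1=Y_1h$. At the $v_i$ in the case (\ref{rat}), $Y_1$ has a pole of order exactly two, so $h$ is regular. At all other finite points $p\neq s$ the order of $Y_1$ is zero and $A_1$ is regular, so $h$ is regular there too. At infinity the order of $A_1$ exceeds that of $Y_1$, so $h$ vanishes. We obtain

\begin{lem}\label{L3}
Under these assumptions $A_a=Y_ah$, where $h$ is a polynomial in $\xi_x,\xi_z$ with coefficients in $R_s$. The order of its pole at $s$ exceeds that of $A_1$ by at most one.
\end{lem}

\subsection{Reconstruction of the Hamiltonian from a shadow}

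Let $\varphi$ be any shadow, and put $A_a=\varphi\cdot\partial_{\bu}f_a$. By (\ref{lin}) we have $L_2\,dA_1=L_1\,dA_2$. We first find a fibrewise 1-form $\eta$ with coefficients in $R$ such that
\begin{equation}\label{eta}
L_a\eta=dA_a,\qquad a=1,2.
\end{equation}
Let $(\alpha_1,\alpha_2)$ be any nonzero pair of 1-forms with coefficients in $W$ and $L_2\alpha_1=L_1\alpha_2$. By (\ref{lead}), its leading term satisfies the assumptions of Lemma~\ref{L3} at each point, with $s=P_0$. So this term is $(Y_1h,Y_2h)(\nabla)\,d\psi_k$. The coefficients of $h$ are smooth, since they solve a finite linear system with smooth data and an injective matrix. Subtracting $L_a(h(\nabla)d\psi_k)$ from $\alpha_a$ gives a pair of the same kind with a lower leading term. The pairs $(k,i+j)$ are well ordered, so the process ends, and (\ref{eta}) is solvable.

Next, $L_1d\eta=0$, so $d\eta=0$ by (\ref{inj}). Write $\eta=\sum_{j=1}^J\eta_j(p-P_0)^{-j}$. The highest pole of $d\eta$ gives $dP_0\wedge\eta_J=0$, that is, $\eta_J=c\,dP_0$. If $J>1$, we lower $J$ by subtracting the differential of $c\,(p-P_0)^{1-J}/(J-1)$. In the end
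\[
\eta=dh+\eta',\qquad h\in R,\qquad \eta'=\frac{c\,dP_0}{p-P_0},\qquad dc\wedge dP_0=0.
\]
So $c=c(P_0)$, where $c(p)$ is a local function depending smoothly on the real parameter $p$.

We show that $c=0$. Modulo forms that are smooth at $p=P_0$ we have $\eta'=-d\bigl(c(p)\log|p-P_0|\bigr)$. Moreover,
\[
L_a\bigl(c\log|p-P_0|\bigr)=(L_ac)\log|p-P_0|+\frac{\mbox{smooth function}}{p-P_0}.
\]
Hence the principal part of $L_a\eta$ at $P_0$ equals $(L_ac)(P_0)\,dP_0/(p-P_0)$ modulo $dR$. This principal part is zero by (\ref{eta}), so $(L_ac)(P_0)=0$ by (\ref{pole}). Identity (\ref{key}) is just the chain rule and holds for smooth $c(p)$ as well. It gives $Z_a^0(\psi_{0,z}\,c(P_0))=0$. By Lemma~\ref{L2}, the product $\psi_{0,z}\,c(P_0)$ does not depend on the coordinate $\psi_{0,z}$. Therefore $c=0$.

Now $d(L_ah-A_a)=0$. The principal part of $L_ah$ at $P_0$ is thus annihilated by $d$, and it vanishes by (\ref{pole}). So $Z_a\widehat h\in\cA[[\lambda]]$ by (\ref{key}), and Lemma~\ref{L2} shows that $h=-B_H$ for some $H\in\fk$. Then $d(A_a-Q_Hf_a)=0$, which means that $\varphi-Q_H\bu$ is local. Together with Theorem~\ref{T2}, this proves

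\begin{thm}\label{T3}
Let $f,g$ be given by (\ref{rat}), or by (\ref{pol}) with $m\ne n$. On a generic box, every shadow for (\ref{E}) in the covering (\ref{cov}) is the sum of $Q_H\bu$ and a local symmetry, and $H\in\fk$ is unique modulo $\fk_+$.
\end{thm}

\section{Nonlocal symmetries of the systems with contact Lax pairs}\label{nls}

Let $h(p,x,y,z,t,\bu)$ be smooth for $p$ in the range of $P_0$, and suppose that $(L_1h,L_2h)\in T$ on $\cE$. By (\ref{key}) and $[L_1,L_2]=0$, the formulas
\begin{equation}\label{loc}
Qf_a=L_ah,\qquad Q\psi=\psi_z\,h(P)
\end{equation}
define a lift of a local symmetry of order at most one. For instance, $h=p,f,1,g$ give the translations in $x,y,z,t$. Let $\fl$ be the space of the symmetries (\ref{loc}). We now show that together with the $Q_H$ they span all nonlocal symmetries.

\subsection{Symmetries with local shadows}

By Theorem~\ref{T3} it suffices to consider a nonlocal symmetry $Q$ for which $\varphi=Q\bu$ is local. Let $\varphi$ have order at most $r$, where $r\geq1$, and put $\Psi=Q\psi_0$.

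Apply $\delta$ to (\ref{lin}) and keep the terms of weight $r+2$. This gives $\sigma(\xi)[\delta\varphi]=0$, where the class is taken in weight $r+1$. By Lemma~\ref{L3}, applied for all good $s$,
\[
\eps[\delta\varphi]=\kappa(s,\xi)\,\bk(s,\xi).
\]
Here $\kappa$ is a homogeneous polynomial of degree $r$ in $\xi_x,\xi_z$. Its coefficients are rational in $s$, regular at $s=P_0$, and independent of the pseudopotentials.

The constant term of (\ref{linpsi}) reads
\begin{equation}\label{Psi}
Z_a^0\Psi=\psi_{0,z}\,(Qf_a)(P_0).
\end{equation}
Applying $\delta$, we get $Z_1^0\delta\Psi=\psi_{0,z}(\partial_{\bu}f)(P_0)\cdot\delta\varphi$ modulo forms of weight at most one. By Lemma~\ref{L1}, $\delta\Psi$ has weight at most $r$, and its class in weight $r$ satisfies
\begin{equation}\label{epsPsi}
\eps[\delta\Psi]=\frac{\psi_{0,z}\,\kappa(s,\xi)}{P_0-s}.
\end{equation}
The pole at $s=P_0$ is at most simple. Comparison with the poles of the $\eps(e_k)$ gives
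\begin{equation}\label{dPsi}
d\Psi=\kappa(P_0,\nabla)\,d\psi_0+\mbox{terms with fewer than $r$ derivatives of the $d\psi_k$}.
\end{equation}

Suppose that $r\ge2$. Fix a point, let $S_0\in\RR[[\lambda]]$ be the value of the series $\psi$ there, and for $\gamma\in\RR$ put
\[
K=\bigl(S-S_0(\lambda)+\gamma\,(M-S_0'(\lambda))\bigr)^r\in\fk_+.
\]
Since $Q_K\bu=0$ and $\varphi$ is local, the symmetry $[Q_K,Q]$ has zero shadow. So $I=[Q_K,Q]\psi_0$ is a function of $\psi_0,\psi_1$, by Lemma~\ref{L2}. At all points where $\psi=S_0$, both $Q(Q_K\psi_0)$ and the total derivatives of $Q_K\psi$ of order less than $r$ vanish. At these points (\ref{dPsi}) gives
\[
I=r!\,\kappa(P_0,\nabla\psi_0+\gamma\nabla\psi_1).
\]
Multiply $\nabla\psi_0$ and $\nabla\psi_1$ by a common factor close to one. This changes neither $I$ nor $P_0$, but multiplies the right-hand side by the $r$th power of the factor. So that side is zero for every $\gamma$, and $\kappa(P_0,\xi)=0$. As $P_0$ ranges over an interval, $\kappa=0$. By Lemma~\ref{L1} the order of $\varphi$ is then less than $r$. We may therefore take $r=1$.

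For $r=1$, the weight bound and (\ref{dPsi}) show that $\Psi$ depends only on the independent variables, $\bu$, the $\psi_k$ and $\nabla\psi_0$. Its derivatives with respect to $\nabla\psi_0$ are the coefficients of $\kappa(P_0,\xi)$, which are homogeneous of degree zero in $\nabla\psi_0$. Let $h(p)$ be the value of $\kappa(p,\xi)$ at $(\xi_x,\xi_z)=(p,1)$. By Euler's identity,
\[
\Psi=\psi_{0,z}\,h(P_0,x,y,z,t,\bu)+c(x,y,z,t,\bu,\psi_0,\psi_1,\dots).
\]
Equation (\ref{Psi}) becomes
\[
\psi_{0,z}\,(L_ah-Qf_a)(P_0)+Z_a^0c=0.
\]
Each $Z_a^0\psi_k$ is a polynomial in $\nabla\psi_1,\dots,\nabla\psi_k$ with no constant term. So our identity is polynomial in the $\nabla\psi_k$, $k\ge1$, and we may set them to zero. Its two summands then have degrees one and zero in $\psi_{0,z}$, so they vanish separately.

Thus $L_ah=Qf_a$, and $Q$ has the same shadow as an element of $\fl$. By Lemma~\ref{L2} their difference is $Q_K$ for some $K\in\fk_+$. Hence the $Q_H$ and $\fl$ span all nonlocal symmetries.

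\subsection{The commutation relations}

By (\ref{br}), an $H\in\fk$ that commutes with $\lambda^j$ and $\lambda^{j+1}$ depends only on $\lambda$. If it also commutes with $\lambda^jS$, it is zero. So $\lambda^j\fk_+$ has zero centralizer in $\fk$, for every $j\ge0$.

Let $Q\in\fl$. For $K\in\fk_+$, both $QQ_K\psi$ and $Q_KQ\psi$ equal $(\widehat{K_S}+\widehat{K_M}\partial_\lambda)\widehat h$, so $[Q,Q_K]=0$. In particular, no nonzero $Q_H$ lies in $\fl$.

For arbitrary $H\in\fk$ write $[Q,Q_H]=Q_{H'}+Q'$ with $Q'\in\fl$. For large $j$ we have $[\lambda^j\fk_+,H]\subset\fk_+$, and the Jacobi identity shows that $H'$ commutes with $\lambda^j\fk_+$. So $H'=0$ and $[Q,Q_H]\in\fl$. Commuting this with $Q_K$ for $K=1$, and using $[1,H]=H_S$, we get $[Q,Q_{H_S}]=0$. Every element of $\fk$ has the form $H_S$. Therefore $\fl$ is the centralizer of the set of all $Q_H$, and in particular a subalgebra.

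\subsection{The local summand for rational Lax pairs}

For a symmetry (\ref{loc}) we have $\kappa(p,\xi)=h_p\xi_x+h^*\xi_z$, so $h$ is rational in $p$. With $p$ written for $P_0$, equation (\ref{epsPsi}) becomes
\begin{equation}\label{fun}
\kappa(s,\xi)=\kappa(p,\xi)+(p-s)\,\bk(s,\xi)\cdot\partial_{\bu}h(p).
\end{equation}
In the case (\ref{rat}), the components of $\bk$ vanish at $s=\infty$, and their only poles, at most double, are the $v_i,w_j$. By (\ref{fun}), $h_p$ obeys the same restrictions on poles and is bounded at infinity. Hence $h=\sum_\alpha c_\alpha h_\alpha$, where the $c_\alpha$ do not depend on $p$ and $h_\alpha$ runs over
\[
1,\qquad p,\qquad a_i/(p-v_i),\qquad b_j/(p-w_j).
\]
Each $h_\alpha$ satisfies (\ref{fun}) with its own $\kappa$. For the fractions, this follows by taking principal parts in $p$ in the identities (\ref{fun}) for $f$ and $g$, divided by $p-s$. So $\bk\cdot\partial_{\bu}c_\alpha=0$, and by Lemma~\ref{L1} the $c_\alpha$ do not depend on $\bu$.

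Each pair $(L_1h_\alpha,L_2h_\alpha)$ lies in $T$. This is clear for $1$ and $p$. For $h_\alpha=a_i/(p-v_i)$, the poles of $L_1h_\alpha$ are at most double because $\{h_\alpha,h_\alpha\}=0$. The principal part of $L_2h_\alpha$ at $v_i$ is that of (\ref{E}), hence zero. The fractions $b_j/(p-w_j)$ are treated in the same way.

The remaining condition is that the two sums $\sum_\alpha h_\alpha X_a(p,D)c_\alpha$ form an element of $T$ for all $\bu$. The first sum has no pole at $w_j$ exactly when the coefficient of $b_j/(p-w_j)$ depends only on $t$. Likewise the coefficient of $a_i/(p-v_i)$ must depend only on $y$. If $c_0,c_1$ are the coefficients of $1,p$, the first sum behaves at infinity as
\[
p\,c_{1,y}+c_{0,y}-2c_{1,z}\textstyle\sum_ia_i+O(1/p),
\]
and the second one is similar. Thus the admissible functions are precisely
\begin{equation}\label{hl}
h=c_0(x,z)+c_1(x)\,p+\sum_{i=1}^m\frac{\alpha_i(y)\,a_i}{p-v_i}+\sum_{j=1}^n\frac{\beta_j(t)\,b_j}{p-w_j}.
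\end{equation}

The results of this section combine into the following classification.

\begin{thm}\label{T4}
Let $f,g$ be given by (\ref{rat}), or by (\ref{pol}) with $m\ne n$. On a generic box, the Lie algebra of all nonlocal symmetries of (\ref{E}) in the covering (\ref{cov}) is the direct sum of Lie algebras $\fk\oplus\fl$, where $\fk$ acts by (\ref{res}) and $\fl$ by (\ref{loc}). In the case (\ref{rat}), $\fl$ is given by (\ref{hl}) with arbitrary smooth functions $c_0,c_1,\alpha_i,\beta_j$.
\end{thm}

In particular, a nonlocal symmetry that commutes with $Q_{\lambda^{-1}}$ and $Q_{\lambda^{-2}}$ is the sum of $Q_H$ with $H=H(\lambda)$ and an element of $\fl$. So, within this covering, the hierarchy of Theorem~\ref{T2} can be enlarged only by symmetries with local shadows.

Theorems~\ref{T3} and \ref{T4} assume nothing about the order of a symmetry or the form of its dependence on the pseudopotentials. This may be compared with the result of \cite{BBKM} for the two-dimensional Gibbons--Tsarev equation, where uniqueness is proved in the class of polynomial symmetries.

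Two points are not settled here. For (\ref{pol}) we have characterized $\fl$ by a linear system for $h$ but have not listed its solutions. For (\ref{pol}) with $m=n$, Theorem~\ref{T2} holds, but (\ref{nondeg}) fails and our completeness proof does not apply.

\end{document}
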